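\documentclass[12pt,a4paper]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{Al}[theorem]{Algorithm}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{nota}[theorem]{Notation}

\newcommand{\E}{\mathbb{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[The density Tur\'an theorem with linearly many clusters]
{The density Tur\'an theorem\\ with linearly many clusters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a graph whose vertex set is divided into $\ell$ independent sets,
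called clusters. Pfender proved that if $\ell$ is large enough in terms of $k$,
and the edge density between any two clusters exceeds the Tur\'an density
$1-\frac1{k-1}$, then $G$ contains $K_k$. He asked how many clusters are
needed. The best explicit bound so far was $k^{12k}$.

We show that the answer is linear in $k$. For every $k\ge3$ the statement holds
with $64(k-1)$ clusters, and it fails with $2(k-1)$ clusters. For
$\ell\ge 64(k-1)$ we also describe all the extremal graphs.

The proof combines a random greedy coloring, an inequality for almost non-acute
vectors and a fixed point argument.
\end{abstract}

\maketitle

\section{Introduction}

A \textit{blow-up graph} of $K_\ell$ is a graph whose vertex set is divided
into non-empty independent sets $A_1,\dots,A_\ell$, called \textit{clusters}.
The edges between the clusters are arbitrary, and their density is
$$d_{ij}=\frac{e(A_i,A_j)}{|A_i||A_j|}.$$
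For $\ell\ge k\ge 3$ let $d_\ell(K_k)$ be the supremum of $\min_{i\ne j}d_{ij}$
over the $K_k$-free blow-up graphs of $K_\ell$. Thus a copy of $K_k$ appears as
soon as all the densities exceed $d_\ell(K_k)$. The problem of finding this
threshold goes back to Bollob\'as \cite[p.~324]{bol}. Bondy, Shen, Thomass\'e
and Thomassen \cite{bond} proved that $d_3(K_3)=\frac{\sqrt5-1}2$, that
$d_4(K_3)\ge 0.51$, and that $d_\ell(K_k)$ decreases to the Tur\'an density
$1-\frac1{k-1}$ as $\ell\to\infty$.

The two ends of the range of $\ell$ have been studied separately. For $\ell=k$
the threshold is the critical edge density $d_{crit}(K_k)$ of Nagy \cite{nagy}
and of Csikv\'ari and Nagy \cite{cn}. Their results give
$$1-\frac1{k-1}<d_k(K_k)<1-\frac1{4(k-2)},$$
so here the Tur\'an density is not enough. At the other end, Pfender \cite{pf}
proved the density version of Tur\'an's theorem: the limit $1-\frac1{k-1}$ is
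attained at a finite $\ell$. Let
$$\ell_0(k)=\min\Big\{\ell\ge k\ :\ d_\ell(K_k)=1-\frac1{k-1}\Big\}$$
be the point where the first behavior gives way to the second.

Pfender showed that $\ell_0(3)\le12$. He asked for a good bound on the number
of clusters for general $k$, and for a complete description of the extremal
graphs. His proof sorts the clusters into $(k-1)!$ types, so it needs more than
$(k-1)!$ clusters. The best explicit bound known to us is
$\ell_0(k)\le k^{12k}$, which follows from the work of Narins and Tran
\cite{nt}; see \cite{dgy} for a recent mention of the problem. We determine the
order of magnitude of $\ell_0(k)$: for every $k\ge3$,
\begin{equation}\label{main}
2k-1\le \ell_0(k)\le 64(k-1).
\end{equation}

Here is the plan of the paper. The notation is collected at the end of this
section. In Section 2 an example leads us to the main definitions. Section 3
deals with the $(k-1)$-colorable blow-up graphs, where the density condition
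becomes a statement about non-acute vectors. Section 4 contains the main
theorem: if $\ell\ge64(k-1)$, then every $K_k$-free blow-up graph with
$$d_{ij}\ge 1-\frac1{k-1}\qquad\text{for all } i\neq j$$
is $(k-1)$-colorable. This gives the upper bound in \eqref{main} together with
the list of extremal graphs. In Section 5 we construct a $K_k$-free blow-up
graph on $2k-2$ clusters with all densities above the Tur\'an density, which
gives the lower bound. We conjecture that the lower bound is the truth. The
exact value of $\ell_0(k)$, and the values of $d_\ell(K_k)$ for
$\ell<\ell_0(k)$, are not determined here.
\bigskip

\centerline{$\star$\ \ \ \ $\star$\ \ \ \ $\star$}
\bigskip

\begin{nota}
We fix $k\ge3$ and put $h=k-1$. We write $[n]=\{1,\dots,n\}$ and
$x_+=\max(x,0)$. The Euclidean norm and inner product are denoted by $|a|$ and
$\ip ab$.

For $W\subseteq[\ell]$ let $A_W=\bigcup_{i\in W}A_i$. Two vertices
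\textit{conflict} if they lie in different clusters and are not adjacent. The
conflicts are the edges of the complement graph used in \cite{cn}. Their
density between $A_i$ and $A_j$ is $r_{ij}=1-d_{ij}$.

A blow-up graph is \textit{dense} if $r_{ij}\le 1/h$ for all $i\ne j$.
\end{nota}

\section{Preliminaries}

We begin with an example for $k=3$. Color a proportion $\frac12+\alpha_i$ of
the cluster $A_i$ red and the rest blue, and join all red--blue pairs from
different clusters. The graph is triangle-free, and
$$d_{ij}=\frac12-2\alpha_i\alpha_j .$$
Among any three real numbers there are two with a non-negative product, so for
$\ell\ge3$ some density is at most $\frac12$.

The example shows two difficulties of the general problem. First, the
\textit{average} density can exceed $\frac12$ however large $\ell$ is: take
$\alpha_i=\frac12$ for half of the clusters and $\alpha_i=-\frac12$ for the
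others. So it is not enough to count edges. Second, the numbers $\alpha_i$ may
be tiny and of very different sizes, so an error term which is harmless for one
pair of clusters may be decisive for another. We will overcome both by
rescaling the clusters until their deviations from the balanced coloring become
comparable.

As in \cite{bond,cn,nagy}, it is convenient to allow weights on the vertices.

\begin{defn}
In a \textit{weighted blow-up graph} every vertex $u$ has a positive weight
$w(u)$, and $w(A_i)=1$ for all $i$. The weight of a pair $(u,v)$ is $w(u)w(v)$,
and $d_{ij}$ is the total weight of the adjacent pairs in $A_i\times A_j$.
\end{defn}

All graphs are finite. Ordinary blow-up graphs correspond to uniform weights.
Conversely, one may approximate the weights by rational numbers and replace
each vertex by a proportional number of non-adjacent copies. This creates no
$K_k$, so the weights do not affect $d_\ell(K_k)$.

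In the general case no proper coloring is given in advance. We have to work
with colorings which make mistakes and leave out a few clusters.

\begin{defn}\label{pc}
A \textit{partial coloring} $P=(U;V_1,\dots,V_h)$ consists of a set
$U\subseteq[\ell]$ with $|U|\ge \ell-h$ and a partition of $A_U$ into color
classes $V_1,\dots,V_h$. The classes may be empty and need not be independent.
The \textit{deviation vector} of the cluster $A_i$ is
$$a_i=\Big(w(A_i\cap V_t)-\frac1h\Big)_{t\in[h]}\in\mathbb R^h$$
if $i\in U$, and $a_i=0$ otherwise. For distinct $i,j\in U$ the two kinds of
mistakes are measured by
\begin{itemize}
\item $M_{ij}$, the total weight of the adjacent pairs in $A_i\times A_j$ whose
vertices have the same color;
\item $X_{ij}$, the total weight of the conflicting pairs in $A_i\times A_j$
whose vertices have different colors.
\end{itemize}
\end{defn}

\begin{lemma}\label{ident}
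For all $i,j\in U$, including $i=j$, the monochromatic pairs of $A_i\times A_j$
have total weight $\frac1h+\ip{a_i}{a_j}$. If $i\neq j$, then
\begin{equation}\label{id}
\ip{a_i}{a_j}+X_{ij}-M_{ij}=r_{ij}-\frac1h .
\end{equation}
\end{lemma}

\begin{proof}
The coordinates of a deviation vector add up to $0$, hence
$$\sum_{t=1}^h w(A_i\cap V_t)\,w(A_j\cap V_t)=\frac1h+\ip{a_i}{a_j}.$$
If $i\neq j$, then a monochromatic pair is either an edge or a conflict, so the
same sum equals $M_{ij}+(r_{ij}-X_{ij})$.
\end{proof}

The rescaling of the clusters will come from the following classical theorem.

\begin{theorem}[Kakutani \cite{kak}]\label{kak}
Let $K$ be a non-empty compact convex subset of a Euclidean space. Assign to
each $x\in K$ a non-empty convex set $\Gamma(x)\subseteq K$, and assume that
$\{(x,x'):x'\in\Gamma(x)\}$ is closed. Then $x\in\Gamma(x)$ for some $x\in K$.
\end{theorem}

\section{Colorable case: non-acute vectors}

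This section is about the blow-up graphs which have a proper coloring with $h$
colors. The next construction generalizes the example of Section 2.

\begin{construction}\label{ext}
Choose vectors $a_1,\dots,a_\ell\in\mathbb R^h$, each with coordinates at least
$-1/h$ and with coordinate sum $0$, such that $\ip{a_i}{a_j}\le0$ for all
$i\ne j$. Let $A_i$ consist of $h$ color classes whose weights are the numbers
$\frac1h+(a_i)_t$, $t\in[h]$. Join any two vertices which differ both in
cluster and in color. Finally, for each $i<j$, delete an arbitrary set of edges
between $A_i$ and $A_j$ of total weight at most $-\ip{a_i}{a_j}$.
\end{construction}

\begin{theorem}\label{col}
A weighted blow-up graph is dense and $h$-colorable if and only if it arises
from Construction~\ref{ext}. In such a graph at most $2k-4$ of the vectors
$a_i$ are non-zero. If $a_i=0$, then $d_{ij}=1-\frac1h$ for every $j\ne i$.
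\end{theorem}

\begin{remark}
In Pfender's description of the extremal graphs, up to $(k-1)!$ clusters are
allowed to be unbalanced. The number $2k-4$ is best possible: take small
positive and negative multiples of an orthogonal basis of the hyperplane of
coordinate sum $0$.
\end{remark}

The bound $2k-4$ is an instance of the classical fact that $\mathbb R^n$
contains at most $2n$ non-zero vectors with pairwise non-acute angles, see
Rankin \cite{ran}. In Section 4 we need a version which tolerates acute angles.
It follows from the usual trace argument.

\begin{lemma}\label{vec}
For any vectors $z_1,\dots,z_\ell$ of an $n$-dimensional Euclidean space,
$$\Big(\sum_{i=1}^\ell|z_i|\Big)^2\le 2n\sum_{i,j=1}^\ell\ip{z_i}{z_j}_+ .$$
\end{lemma}

\begin{proof}
We may assume that no $z_i$ is zero. Consider the symmetric $n\times n$ matrix
$Q=\sum_i z_iz_i^T/|z_i|$. The Cauchy--Schwarz inequality, applied to its
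eigenvalues, gives
$$\Big(\sum_i|z_i|\Big)^2=(\operatorname{tr}Q)^2\le n\operatorname{tr}Q^2
=n\sum_{i,j}\frac{\ip{z_i}{z_j}^2}{|z_i||z_j|}\le n\sum_{i,j}|\ip{z_i}{z_j}|.$$
It remains to use $|x|=2x_+-x$ and
$\sum_{i,j}\ip{z_i}{z_j}=|\sum_iz_i|^2\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{col}]
A proper coloring is a partial coloring with $U=[\ell]$ and all $M_{ij}=0$. By
\eqref{id}, a properly colored graph is dense exactly when
$X_{ij}\le-\ip{a_i}{a_j}$ for all $i\ne j$. Since $X_{ij}\ge0$ is the weight of
the missing edges between different colors, this is the first statement.

Suppose that $p$ of the vectors $a_i$ are non-zero. They lie in a space of
dimension $h-1$. Scale them to unit length and apply Lemma~\ref{vec}. Only the
terms with $i=j$ contribute, so $p^2\le2(h-1)p$, that is, $p\le2k-4$. Finally,
if $a_i=0$, then $X_{ij}=0$, and \eqref{id} gives $r_{ij}=1/h$.
\end{proof}

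\section{General bounds}

We now drop the assumption of colorability and prove the main result.

\begin{theorem}\label{mainthm}
Let $k\ge3$ and $\ell\ge64(k-1)$. Let $G$ be a $K_k$-free weighted blow-up
graph of $K_\ell$ in which every edge density is at least $1-\frac1{k-1}$. Then
$G$ is $(k-1)$-colorable.
\end{theorem}

\begin{remark}
The idea is the following. A greedy algorithm produces a random partial
coloring whose mistakes are bounded in terms of its deviation vectors, with no
additive error. By Lemma~\ref{vec}, only $O(h)$ clusters can then carry a
substantial part of the total deviation. On the other hand, we rescale the
clusters so that $16h$ of them carry equal and maximal shares. These two facts
are compatible only if the deviations, and hence the mistakes, vanish.
\end{remark}

From now until the end of the proof, $G$ is as in Theorem~\ref{mainthm}. Put
$$\eta=\frac1{48},\qquad
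Y=\Big\{y\in[0,\eta]^\ell\ :\ \sum_{i=1}^\ell y_i=h\Big\}.$$
The set $Y$ is non-empty since $\ell\ge 48h$. Given $y\in Y$, the \textit{mass}
of a vertex $u\in A_i$ is $m(u)=y_iw(u)$, and the mass of an ordered pair
$(u,v)$ is $m(u)m(v)$. So an ideal color class has mass $1$, while a cluster
has mass at most $\eta$. For a partial coloring $P$ define
$$S=\sum_{i\in U}y_i^2|a_i|^2,\qquad
M=\sum_{\substack{i,j\in U\\ i\ne j}}y_iy_jM_{ij},\qquad
X=\sum_{\substack{i,j\in U\\ i\ne j}}y_iy_jX_{ij}.$$
The last two sums run over ordered pairs. For $W\subseteq U$ let
$$\theta_W=\frac1h\sum_{i\in W}y_i,\qquad
B_W=\sum_{t=1}^h\big(m(V_t\cap A_W)-\theta_W\big)^2 .$$
When a second partial coloring $P'$ is present, its data are marked with a
prime.

\begin{lemma}\label{basic}
For every $y\in Y$ and every partial coloring,
\begin{itemize}
\item[(a)] $B_U+X\le S+M$, and $B_W\le S+M$ for all $W\subseteq U$;
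\item[(b)] $\big(\sum_i y_i|a_i|\big)^2\le 2h(S+M)$.
\end{itemize}
\end{lemma}

\begin{proof}
As $G$ is dense, \eqref{id} gives $\ip{a_i}{a_j}\le M_{ij}-X_{ij}$ for distinct
$i,j\in U$. Therefore
$$B_W=\Big|\sum_{i\in W}y_ia_i\Big|^2\le S+
\sum_{\substack{i,j\in W\\ i\ne j}}y_iy_j(M_{ij}-X_{ij}),$$
which implies both parts of (a). We also have $\ip{a_i}{a_j}_+\le M_{ij}$, so
(b) follows from Lemma~\ref{vec} with $z_i=y_ia_i\in\mathbb R^h$.
\end{proof}

Our colorings come from the next algorithm. It is a random form of the greedy
procedure of Erd\H{o}s \cite{erd}, which F\"uredi \cite{fur} used to prove the
stability of Tur\'an's theorem. The random choice, and the count of triples in
its analysis, are borrowed from the pivot algorithm of Ailon, Charikar and
Newman \cite{acn}. The additional problem in our setting is that every pivot
uses up its whole cluster. The forced rounds keep this loss under control.

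\begin{Al}\label{alg}
\textbf{Step 0.} Given $y\in Y$, fix an order of the vertices. Set $t=1$ and
$L_1=V(G)$.

\noindent\textbf{Step 1.} If $L_t=\emptyset$, then \textbf{STOP}. Otherwise,
for $v\in L_t$ let $C_t(v)$ be the set of vertices of $L_t$ which conflict with
$v$.
\begin{itemize}
\item If some $v\in L_t$ has $m(C_t(v))<\frac13$, then let the pivot $v_t$ be
the first such vertex. We call this round \textbf{forced}.
\item Otherwise choose the pivot $v_t\in L_t$ at random, taking $v$ with
probability $m(v)/m(L_t)$. We call this round \textbf{random}.
\end{itemize}
\textbf{Step 2.} Put $C_t=C_t(v_t)$, and let $L_{t+1}$ be the set of neighbors
of $v_t$ in $L_t$. Increase $t$ by one and return to Step 1.
\end{Al}

In a random round $m(L_t)\ge\frac13$, so the probabilities are well defined.
The pivots are pairwise adjacent and $G$ is $K_{h+1}$-free, hence there are at
most $h$ rounds. Let $U$ be the set of indices of the clusters which contain no
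pivot. Put $V_t=C_t\cap A_U$, and let $V_t=\emptyset$ if there is no round $t$.
A vertex of $L_t\setminus L_{t+1}$ lies either in $C_t$ or in the cluster of
$v_t$. Thus $(U;V_1,\dots,V_h)$ is a partial coloring.

\begin{lemma}\label{pivot}
For every $y\in Y$, the random partial coloring given by Algorithm~\ref{alg}
satisfies $\E M\le\frac43\,\E S$.
\end{lemma}

\begin{proof}
For a random round $t$, let $M_t^*$ be the mass of the ordered adjacent pairs
inside $C_t$. Let $X_t^*$ be the mass of the ordered conflicting pairs with one
vertex in $C_t$ and the other in $L_{t+1}$; each such conflict is counted in
both orders. Let $M^*$ and $X^*$ be the sums of these quantities over the
random rounds, and let $f$ be the number of forced rounds.

First we compare $X^*$ with $M^*$. Condition on the history before a random
round $t$. Let $T$ be the sum of $m(x)m(u)m(v)$ over the ordered triples
$(x,u,v)$ in $L_t$ such that $u$ and $v$ are adjacent and both conflict with
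$x$. If the pivot is $x$, then the pair $(u,v)$ is counted in $M_t^*$. If the
pivot is $v$, then the pairs $(x,u)$ and $(u,x)$ are counted in $X_t^*$. Every
contribution arises in this way exactly once. So the conditional expectations
of $M_t^*$ and $X_t^*$ are $T/m(L_t)$ and $2T/m(L_t)$, and
\begin{equation}\label{twice}
\E X^*=2\,\E M^* .
\end{equation}

Next we show that, given the history up to the end of round $t$, a fixed
cluster $A_i$ supplies the pivot of a later random round with probability at
most $3\eta$. The sequence $x_s=m(L_s\cap A_i)$ is non-increasing and lies in
$[0,\eta]$. Condition on the history before a random round $s$. The pivot falls
into $A_i$ with probability $x_s/m(L_s)$. Each $u\in L_s\cap A_i$ falls into
$C_s$ with probability
$$\frac{m(C_s(u))}{m(L_s)}\ge\frac1{3m(L_s)}.$$
Hence the probability that $v_s\in A_i$ is at most three times the conditional
expectation of $x_s-x_{s+1}$. Summing over $s>t$ proves the claim.

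No pair is counted in $X_t^*$ for two different values of $t$. A pair counted
in $X_t^*$ is also counted in $X$, unless one of its two clusters supplies a
later pivot. By the claim, the expected mass lost because of random pivots is
at most $6\eta\,\E X^*$. A forced pivot in $A_i$ causes a loss of at most
$2y_i\sum_{j\ne i}y_jr_{ij}\le2\eta$. Together with \eqref{twice}, this gives
\begin{equation}\label{Xlow}
\E X\ge(1-6\eta)\,\E X^*-2\eta\,\E f=\frac74\,\E M^*-\frac1{24}\,\E f .
\end{equation}

Finally, the class of a forced round has mass less than $\frac13$. At most $h$
clusters are left out, so $\theta_U\ge1-\eta$. It follows that
$$M\le M^*+\frac f9,\qquad B_U\ge\Big(\frac23-\eta\Big)^2f\ge\frac25 f .$$
By Lemma~\ref{basic}(a) and \eqref{Xlow},
$$\E S\ge\E(B_U+X-M)\ge\frac34\,\E M+
\Big(\frac25-\frac7{36}-\frac1{24}\Big)\E f\ge\frac34\,\E M. \qedhere$$
\end{proof}

Lemma~\ref{basic}(b) speaks about a single coloring, and different outcomes of
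a random coloring might put their deviation on different clusters. The next
lemma limits this: colorings with few mistakes have deviation vectors of
similar lengths.

\begin{lemma}\label{compare}
Let $y\in Y$, let $P$ and $P'$ be partial colorings, and let $W=U\cap U'$. Then
$$\sum_{i\in W}y_i^2\big(|a_i|^2-|a_i'|^2\big)_+\le
\frac1{21}\Big(2(M+M'+S')+\frac{S+M}4\Big).$$
\end{lemma}

\begin{proof}
Call an ordered pair of vertices of $A_W$ \textit{split} if it is monochromatic
in $P$ but not in $P'$. Let $\Delta$ be the mass of the split pairs which lie
inside a cluster, and let $D$ be the mass of the other split pairs. By the case
$i=j$ of Lemma~\ref{ident}, the left-hand side of the lemma is at most
$\Delta$.

A split pair from different clusters is either an edge, counted in $M$, or a
conflict, counted in $X'$. Applying Lemma~\ref{basic}(a) to $P'$, we get
\begin{equation}\label{D}
D\le M+X'\le M+M'+S'.
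\end{equation}

Let $s_t=m(V_t\cap A_W)$. The coloring $P'$ cuts $V_t\cap A_W$ into pieces.
Choose a piece of largest mass, and write this mass as $s_t-\rho_t$. Put
$\rho=\sum_t\rho_t$. The split pairs inside $V_t$ have mass at least
$s_t^2-s_t(s_t-\rho_t)=s_t\rho_t$. On the other hand, every split pair has a
vertex outside the chosen pieces, and every cluster has mass at most $\eta$.
Therefore
\begin{equation}\label{rho}
\sum_ts_t\rho_t\le\Delta+D,\qquad \Delta\le2\eta\rho .
\end{equation}

Write $\theta=\theta_W$. At most $2h$ indices lie outside $W$, so
$\theta\ge1-2\eta$. For every $t$ we have
$$(\theta-2s_t)\rho_t\le\frac14(\theta-s_t)^2 .$$
This is clear if $\theta\le2s_t$. Otherwise it follows from $\rho_t\le s_t$ and
the inequality between the arithmetic and geometric means. Summing over $t$,
and using \eqref{rho} and Lemma~\ref{basic}(a), we obtain
$$(1-2\eta)\rho\le2(\Delta+D)+\frac{B_W}4\le4\eta\rho+2D+\frac{S+M}4 .$$
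Consequently
$$\Delta\le2\eta\rho\le\frac{2\eta}{1-6\eta}\Big(2D+\frac{S+M}4\Big).$$
Since $2\eta/(1-6\eta)=1/21$, the lemma follows from \eqref{D}.
\end{proof}

Now we choose $y$. We would like $y_i$ to be inversely proportional to the
length of $a_i$, but the coloring itself depends on $y$. This is where the
fixed point theorem is used.

\begin{lemma}\label{fix}
There exist $y\in Y$, a probability distribution on the partial colorings, and
a number $\lambda\ge0$ such that
\begin{itemize}
\item[(i)] $\E M\le\frac43\,\E S$;
\item[(ii)] $y_i^2\,\E|a_i|^2\le\lambda^2$ for every $i$, with equality
whenever $y_i<\eta$.
\end{itemize}
\end{lemma}

\begin{proof}
There are finitely many partial colorings, so the distributions on them form a
simplex $\Pi$. For $\pi\in\Pi$ put $\sigma_i(\pi)=(\E_\pi|a_i|^2)^{1/2}$, and
let $\Gamma_1(\pi)$ be the set of points of $Y$ where the convex function
$$y\mapsto\sum_i\sigma_i(\pi)\,y_i^2$$
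is minimal. For $y\in Y$ let $\Gamma_2(y)$ be the set of distributions which
satisfy (i) for this $y$. It is non-empty by Lemma~\ref{pivot}.

Both sets are non-empty and convex. All the functions in their definitions are
continuous in $(y,\pi)$, so the map
$(y,\pi)\mapsto\Gamma_1(\pi)\times\Gamma_2(y)$ has a closed graph. By
Theorem~\ref{kak} there is a pair with $y\in\Gamma_1(\pi)$ and
$\pi\in\Gamma_2(y)$. This pair satisfies (i).

Let $\lambda=\max_j y_j\sigma_j(\pi)$, and let $j$ attain the maximum. Suppose
that $y_i<\eta$ and $y_i\sigma_i(\pi)<\lambda$ for some $i$. Then $y_j>0$, and
moving a small amount from $y_j$ to $y_i$ keeps us in $Y$ and decreases the
function above. This contradiction proves (ii).
\end{proof}

\begin{prop}\label{perfect}
There are a set $J\subseteq[\ell]$ with $|J|\ge47h$ and a coloring of $A_J$
with $h$ colors which has the following properties. Every color has weight
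$1/h$ in every cluster $A_j$, $j\in J$. Two vertices from different clusters of
$A_J$ are adjacent if and only if their colors differ.
\end{prop}

\begin{proof}
Take $y$, the distribution and $\lambda$ from Lemma~\ref{fix}. We claim that
$\lambda=0$. Assume the contrary, and define $N$ by $\E S=N\lambda^2$. At most
$h/\eta=48h$ coordinates of $y$ are equal to $\eta$, so (ii) gives
\begin{equation}\label{N}
N\ge\ell-48h\ge16h .
\end{equation}

Let $P$ and $P'$ be independent samples from our distribution. Put
$b_i=y_i|a_i|$ and $b_i'=y_i|a_i'|$. These numbers are non-negative, hence
\begin{equation}\label{bb}
b_i^2\le b_ib_i'+\big(b_i^2-(b_i')^2\big)_+ .
\end{equation}
We sum this over $i$ and take expectations. The left-hand side gives
$N\lambda^2$. For the first term on the right, independence and (ii) give
$\E(b_ib_i')=(\E b_i)^2\le\lambda\,\E b_i$.

The last term of \eqref{bb} vanishes if $i\notin U$. By Lemma~\ref{compare} and
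(i), the indices $i\in U\cap U'$ contribute in expectation at most
$$\frac1{21}\Big(2\cdot\frac{11}3+\frac14\cdot\frac73\Big)\E S
=\frac{95}{252}N\lambda^2\le0.38\,N\lambda^2 .$$
By independence, the indices $i\notin U'$ contribute at most
$$\sum_i\E(b_i^2)\,\mathbb P(i\notin U')\le h\lambda^2 .$$
Putting these together and using \eqref{N}, we find that
$$\sum_i\E b_i\ge(0.62\,N-h)\lambda\ge0.55\,N\lambda .$$
On the other hand, Lemma~\ref{basic}(b) and (i) give
$$\Big(\sum_i\E b_i\Big)^2\le\E\Big(\sum_ib_i\Big)^2\le2h\,\E(S+M)
\le\frac{14}3hN\lambda^2 .$$
Thus $0.3025\,N\le\frac{14}3h$, so $N<15.5\,h$. This contradicts \eqref{N}, and
the claim is proved.

Since $\lambda=0$, we have $\E S=0$, and then $\E M=0$ by (i). Fix a partial
coloring of positive probability. It satisfies $S=M=0$, and also $X=0$ by
Lemma~\ref{basic}(a). Let $J=\{i\in U:y_i>0\}$. At least $48h$ coordinates of
$y$ are positive, so $|J|\ge47h$. For distinct $i,j\in J$ we have $a_i=0$ and
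$M_{ij}=X_{ij}=0$. As all the vertex weights are positive, these are the
required properties.
\end{proof}

It remains to extend the coloring to the other clusters. This last step follows
the end of Pfender's proof \cite{pf}.

\begin{proof}[Proof of Theorem~\ref{mainthm}]
Take $J$ and the coloring of $A_J$ from Proposition~\ref{perfect}. Let
$i\notin J$ and $v\in A_i$. Define a bipartite graph $F_v$ between the set of
colors and $J$ by joining $t$ to $j$ if $v$ has a neighbor of color $t$ in
$A_j$. A matching of size $h$ in $F_v$ would give a $K_h$ in the neighborhood
of $v$, which is impossible. By K\H{o}nig's theorem the edges of $F_v$ can be
covered by $p$ colors and $q$ elements of $J$, where $p+q\le h-1$. Since
$h<|J|$, the total weight of the neighbors of $v$ in $A_J$ is at most
$$\frac{e(F_v)}h\le\frac{p|J|+qh}h\le\Big(1-\frac1h\Big)|J| .$$
If equality holds throughout, then $q=0$ and $p=h-1$, and the neighborhood of
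$v$ in $A_J$ is exactly the union of $h-1$ color classes.

The weighted average of this total weight over $v\in A_i$ is
$\sum_{j\in J}d_{ij}\ge(1-\frac1h)|J|$. So equality holds for every $v\in A_i$.
Give $v$ the unique color which is missing from its neighborhood in $A_J$.

Now every vertex of $G$ has a color, and it is adjacent to all the vertices of
$A_J$ which differ from it both in cluster and in color. Suppose that two
adjacent vertices have the same color. Choose $h-1$ clusters of $A_J$ which
contain neither of them, and take one vertex from each, using each of the other
$h-1$ colors once. We obtain a $K_{h+1}$, a contradiction. Hence the coloring
is proper.
\end{proof}

\begin{cor}\label{upper}
If $k\ge3$ and $\ell\ge64(k-1)$, then
$$d_\ell(K_k)=1-\frac1{k-1}.$$
The $K_k$-free weighted blow-up graphs of $K_\ell$ with all densities at least
this value are exactly the graphs of Construction~\ref{ext}.
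\end{cor}

\begin{proof}
The second statement follows from Theorems~\ref{mainthm} and \ref{col}. Such
graphs exist, as we may take every $a_i=0$. Since $\ell>2k-4$,
Theorem~\ref{col} shows that each of them has a density equal to
$1-\frac1{k-1}$.
\end{proof}

\section{Beating the Tur\'an density}

Here we prove the lower bound in \eqref{main}. Colorable graphs are of no help,
because a space of dimension $h-1$ contains at most $h$ vectors with pairwise
obtuse angles. Instead, we start from a colorable graph on two groups of $h$
clusters, with density to spare inside each group. We spend this surplus on one
uncolored vertex in every cluster, and the edges between the uncolored vertices
raise the densities between the groups.

\begin{construction}\label{low}
Let $\varepsilon=\frac1{2h}$, let $\delta>0$ be small, and define $\gamma$ by
\begin{equation}\label{gamma}
(1-\varepsilon)(1-\delta)(1+\gamma)=1-\varepsilon\delta .
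\end{equation}
For $i,j\in[h]$ take the clusters
$$A_i=\{p_i,z_i\},\qquad A'_j=\{q_{j1},\dots,q_{jh},z'_j\}$$
with the weights
$$w(p_i)=1-\varepsilon,\quad w(z_i)=\varepsilon,\quad
w(q_{jt})=(1-\delta)\alpha_{jt},\quad w(z_j')=\delta,$$
where $\alpha_{jt}=\frac{1+\gamma}h$ for $t\ne j$, and
$\alpha_{jj}=\frac{1+\gamma}h-\gamma$. The vertices $p_t$ and $q_{jt}$ have
color $t$. The following pairs are conflicts:
\begin{itemize}
\item any two vertices of the same color;
\item $z_i$ with each of $q_{i1},\dots,q_{ih}$, and with each vertex of $A_s$
for $s\ne i$;
\item $z'_j$ with $p_j$, and with each vertex of $A'_s$ for $s\ne j$.
\end{itemize}
All other pairs from different clusters are edges.
\end{construction}

As $\delta\to0$, both $\gamma$ and $\alpha_{jj}$ tend to $\frac1{2h-1}$. So the
weights are positive for small $\delta$. They add up to $1$ in each cluster,
since $\sum_t\alpha_{jt}=1$.

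\begin{theorem}\label{lower}
For every $k\ge3$ we have
$$d_{2k-2}(K_k)>1-\frac1{k-1}.$$
In other words, $\ell_0(k)\ge2k-1$.
\end{theorem}

\begin{remark}
The case $k=3$ is due to Bondy, Shen, Thomass\'e and Thomassen \cite{bond}.
\end{remark}

\begin{proof}
First we check that a clique of Construction~\ref{low} has at most $h$
vertices. This is clear if all its vertices are colored. If it contains some
$z_i$ and some $z_j'$, then it contains nothing else, and $2\le h$. If it
contains $z_i$ but no $z'_j$, then its other vertices lie in the $h-1$ clusters
$A'_s$ with $s\ne i$. If it contains $z'_j$ but no $z_i$, then its other
vertices are among the $h-1$ vertices $p_s$ with $s\ne j$.

Next we show that every conflict density is less than $1/h$. Between two
clusters of the first group it is $1-(1-\varepsilon)^2<2\varepsilon=1/h$.
Between $A'_j$ and $A'_s$ it is
$$1-(1-\delta)^2+(1-\delta)^2\sum_t\alpha_{jt}\alpha_{st}
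=1-(1-\delta)^2+(1-\delta)^2\,\frac{1-\gamma^2}h .$$
This is less than $1/h$ for small $\delta$, because $\gamma$ has a positive
limit. Between $A_i$ and $A'_j$ with $i\ne j$ the only conflict is $p_iq_{ji}$,
and by \eqref{gamma} its weight is $(1-\varepsilon\delta)/h$. Finally, between
$A_i$ and $A'_i$ the conflict density is
$$(1-\varepsilon)(1-\delta)\Big(\frac{1+\gamma}h-\gamma\Big)
+\varepsilon(1-\delta)+\delta(1-\varepsilon)=\frac{1-\varepsilon\delta}h,$$
since \eqref{gamma} gives
$(1-\varepsilon)(1-\delta)\gamma=\varepsilon+\delta-2\varepsilon\delta$.

This proves the inequality. The bound on $\ell_0(k)$ follows because
$d_\ell(K_k)$ is non-increasing in $\ell$.
\end{proof}

\subsection{The main conjecture}

Corollary~\ref{upper} and Theorem~\ref{lower} prove \eqref{main}. The constant
$64$ has not been optimized, and for $k=3$ Pfender's bound is better than ours.
We expect the lower bound to be exact.

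\begin{conj}\label{conj}
For every $k\ge3$ we have $\ell_0(k)=2k-1$.
\end{conj}

\begin{remark}
For $k=3$ this is Pfender's question whether $d_5(K_3)=\frac12$. Our reason for
the general formula is only heuristic. In Construction~\ref{low} the vertex
$z_i$ stays out of every $K_k$ by conflicting with essentially one of the $h$
clusters of the other group, and this costs as much as conflicting with one
color. If the other group had $h+1$ clusters, then $z_i$ would have to conflict
with two of them, which costs more.
\end{remark}

\end{document}
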